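# Beyond the LU abstraction: path-wise bounds for timed automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Herbreteau, Srivathsan and Walukiewicz proved that $\mathfrak a_{LU}$ is the coarsest sound abstraction determined by LU-bounds, and that it has a quadratic inclusion test. We determine the coarsest sound abstraction when every path of the automaton has its own bounds. After polynomial preprocessing, its inclusion test is still quadratic. On a family of automata with $n$ clocks it stores three nodes, whereas every simulation-based abstraction needs $(n-1)!$. The optimality theorem extends to diagonal constraints, and the test stays polynomial when a bounded number of clocks meet all diagonal constraints. We also find the coarsest zone-valued abstraction for diagonal-free automata, and a polynomial-time finite normalization of zones that is correct with arbitrary diagonal constraints.

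## 1. Previous results and what is new

Consider a timed automaton with $n$ clocks and $m$ distinct atomic constraints, of which $d$ are diagonal.

**The theorem we improve.** For diagonal-free automata and time-elapsed zones, Herbreteau, Srivathsan and Walukiewicz [1] proved two facts about the abstraction $\mathfrak a_{LU}$ of Behrmann et al. [2]. It is the coarsest abstraction sound for all automata with given LU-bounds, and $Z\subseteq\mathfrak a_{LU}(Z')$ is decidable in time $O(n^2)$.

**The state of the art** (see the survey [8]).

- LU-bounds can depend on the state [3] or be computed lazily for each search node [4]. The $\mathcal G$-simulation of Gastin, Mukherjee and Srivathsan [6, 7] improves on static LU-bounds and handles diagonals. All these methods merge the relevant constraints of different outgoing paths into one set.
- The best known zone-valued LU abstraction is $\mathrm{Extra}^+_{LU}$ [2]. The conclusion of [1] notes the difficulty of finding a better zone inside $\mathfrak a_{LU}$.
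- With diagonals, no finite extrapolation that enlarges zones is sound [9]. One can split a zone into up to $2^d$ pieces [10], or use a simulation test. The latter is coNP-complete [5, 8], and the algorithm of [6] makes up to $2^d$ quadratic tests.

**New results.** We define an abstraction $\mathfrak a_q$ that keeps the paths leaving a state $q$ apart. The parameter $k$ below is the *width* defined in Section 2. It is $0$ for diagonal-free automata, and is at most the number of clocks needed to meet every diagonal constraint.

1. The abstraction $\mathfrak a_q$ is sound, complete, finite, and the coarsest possible given the bounds of all paths, with or without diagonals. It contains $\mathfrak a_{LU}$ and the $\mathcal G$-abstraction of [6] (Theorem 1).
2. After preprocessing, inclusion takes time $O(n^2)$ without diagonals. In general it takes at most $(d+1)^{2k}$ diagonal-free tests (Theorem 2).
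3. The gain can be from $(n-1)!$ nodes to three, even against the largest time-abstract simulation and against arbitrary node-dependent LU-bounds (Theorem 3).
4. Without diagonals, there is a greatest zone between $Z$ and its abstraction. Already for ordinary LU-bounds it strictly improves $\mathrm{Extra}^+_{LU}$, at the same cost (Theorem 4).
5. Under the Exponential Time Hypothesis (ETH), an exponent linear in $k$ is necessary. This holds for every path-preserving test at least as permissive as $\mathcal G$-simulation (Theorem 5).
6. If optimality is given up, every timed automaton has a terminating, exact forward analysis with no zone splitting, polynomial-time successors, and the ordinary quadratic inclusion test (Theorem 6).

The two main theorems of [1] are the special case in which all paths are given the same LU-bounds. We reuse the negative-cycle method of [1, 5]. From [6] we take the propagation of constraints through resets and the case distinction on diagonals.

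## 2. Definitions

### Automata and zones

Let $X$ be the set of clocks. Valuations are elements of $\mathbb R_{\ge0}^X$. Write $\lhd$ for $<$ or $\le$, and $\rhd$ for $>$ or $\ge$. There are three kinds of *atoms*:

- *upper* atoms $x\lhd c$, with $c\in\mathbb N$;
- *lower* atoms $x\rhd c$, with $c\in\mathbb N$;
- *diagonal* atoms $x-y\lhd c$, with $x\ne y$ and $c\in\mathbb Z$.

A *guard* is a finite set of atoms, read as a conjunction. For a set $W$ of valuations, $W\cap g$ denotes those satisfying $g$. A timed automaton $A$ has finitely many transitions $t=(q,g,R,q')$, where $R$ is the set of clocks reset to zero.

A *word* is a finite sequence of pairs $(g,R)$. Every path of $A$ spells a word. A word is *feasible from $v$* if it can be executed from $v$ with a suitable delay before each step. A valuation $v$ *enables* $g$ if $v+\delta\models g$ for some $\delta\ge0$. For a set of valuations, these terms mean "for some element".

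A *zone* is a nonempty set of valuations defined by integer difference constraints and **closed under delay**. Forward analysis produces only such sets: it starts from $\{\mathbf 0+\delta:\delta\ge0\}$ and applies
$$\mathrm{Post}_t(W)=\{[R]v+\delta: v\in W\cap g,\ \delta\ge0\}.$$
A zone $Z$ enables $g$ exactly when $Z\cap g\neq\emptyset$.

We use standard distance graphs on $X\cup\{0\}$ [1, 10]. The constraint $y-x\lhd c$ is an edge $x\to y$ of weight $(\lhd,c)$. Write $w(\varphi)$ for the weight of a constraint $\varphi$. A sum of weights is strict if some summand is strict. It is *negative*, written $<0$, if its constant is negative or it equals $(<,0)$.

A finite system of difference constraints, even with real constants, is unsatisfiable exactly when it has a simple negative cycle. The canonical matrix of $Z$ lists the shortest-path weights $Z_{xy}$. In particular, $Z_{xx}=(\le,0)$ and $Z_{0x}=\infty$ for every clock $x$. Zones are given by canonical matrices. As in [1], explicit $O(\cdot)$ time bounds count arithmetic operations.

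### Footprints and tests

An upper or lower atom *dominates* itself and all earlier atoms in its list:
$$x<0,\ x\le0,\ x<1,\ x\le1,\dots\qquad\qquad x\ge0,\ x>0,\ x\ge1,\ x>1,\dots$$
A diagonal atom dominates only itself. A guard $h$ dominates $h'$ if every atom of $h'$ is dominated by an atom of $h$. The words "stronger" and "weaker" always refer to logical implication.

Let $g|R$ be obtained from $g$ by substituting $0$ for the clocks in $R$ and rewriting the results as atoms. Discard results with no clock, and upper or lower bounds with a negative constant. The truth of a discarded constraint does not depend on the valuation.

The *footprint* of $\sigma=(g_1,R_1)\cdots(g_\ell,R_\ell)$ is
$$\mathrm{fp}(\sigma)=\bigcup_{j} g_j|(R_1\cup\dots\cup R_{j-1}).$$
Thus $\mathrm{fp}((g,R)\sigma)=g\cup\mathrm{fp}(\sigma)|R$.

A *test family* is a finite nonempty set $T$ of guards, called *tests*, that contains every guard dominated by one of its members. In particular $\emptyset\in T$. Let $T(W)$ be the set of tests enabled by $W$, and define
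$$\mathfrak a_T(W)=\{v: T(\{v\})\subseteq T(W)\}.$$
This operator is extensive and idempotent, and has finite range. Moreover,
$$W\subseteq\mathfrak a_T(W')\iff T(W)\subseteq T(W').$$

We use two families.

- $T_{LU}$ consists of all diagonal-free guards whose lower and upper constants on each clock $x$ are at most $L_x$ and $U_x$ respectively.
- $T_q$ consists of the guards dominated by the footprint of **a single path** from $q$. We put $\mathfrak a_q=\mathfrak a_{T_q}$.

A family has *width at most $k$* if, for each test, some set of at most $k$ clocks meets all its diagonal atoms. The set may depend on the test. An automaton has width at most $k$ if all its families $T_q$ do.

Given $k$, a test is *small* if it has at most one upper atom, at most one lower atom, and at most $2k$ diagonal atoms.

## 3. Soundness and optimality

**Theorem 1.** Let $Z$ be a zone.

**(a)** For a test family $T$ of width at most $k$ and a valuation $v$, the following are equivalent:

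1. Every word with footprint in $T$ that is feasible from $v$ is feasible from $Z$.
2. $v\in\mathfrak a_T(Z)$.
3. Every small test of $T$ enabled by $v$ is enabled by $Z$.

**(b)** For a transition $t$ from $q$ to $q'$ and any set $W$ of valuations,
$$T_q(W)\subseteq T_q(Z)\ \Longrightarrow\ T_{q'}(\mathrm{Post}_t W)\subseteq T_{q'}(\mathrm{Post}_t Z).\tag{1}$$
The forward search that discards $(q,Z)$ whenever $Z\subseteq\mathfrak a_q(Z')$ for a stored $(q,Z')$ terminates and decides reachability.

**(c)** If $v\notin\mathfrak a_q(Z)$, there is an automaton with a state $\hat q$ such that $T_{\hat q}=T_q$ and an accepting state is reachable from $(\hat q,v)$ but not from $\{\hat q\}\times Z$.

**(d)** We have $\mathfrak a_{T_{LU}}(Z)=\mathfrak a_{LU}(Z)$. The set $\mathfrak a_q(Z)$ contains every valuation $\mathcal G$-simulated at $q$, in the sense of [6], by an element of $Z$. For diagonal-free automata it contains $\mathfrak a_{LU}(Z)$, where $L,U$ are the static bounds of $q$.

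We need three lemmas.

**Lemma 1.** Let $B$ be a finite set of upper and lower bounds on clocks, with real constants. Then $Z\cap B=\emptyset$ if and only if at least one of the following holds:

- $w(\varphi)+Z_{x0}<0$ for an upper bound $\varphi\in B$ on $x$;
- $w(\varphi)+Z_{xy}+w(\psi)<0$ for an upper bound $\varphi\in B$ on $x$ and a lower bound $\psi\in B$ on $y$, where possibly $x=y$.

*Proof.* Both conditions exhibit a negative cycle. Conversely, a simple negative cycle must use an edge of $B$, because $Z\ne\emptyset$. So it visits $0$ exactly once. Since $Z_{0x}=\infty$, it leaves $0$ by an upper bound of $B$. All its other edges come from $Z$, except possibly the one entering $0$. Replace the stretch of edges from $Z$ by the corresponding canonical entry. ∎

The next lemma turns a conflict between atoms checked at different times into one guard.

**Lemma 2.** Let $(\varphi_i,\tau_i)$ be finitely many pairs of a non-diagonal atom and a delay, with $v+\tau_i\models\varphi_i$. Suppose no $v'\in Z$ satisfies $v'+\tau_i\models\varphi_i$ for all $i$. Then some guard $h$ is enabled by $v$ but not by $Z$, is dominated by $\{\varphi_i\}_i$, and consists of one upper atom and at most one lower atom.

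*Proof.* Each condition $v'+\tau_i\models\varphi_i$ is a bound on one clock with a real constant. Apply Lemma 1 to these bounds.

In its first case, a bound $x\lhd u-\tau_i$, coming from the atom $x\lhd u$, contradicts the lower bound of $Z$ on $x$. Then $v$ satisfies both $x\lhd u$ and the negation of that lower bound. Let $h$ consist of the stronger of these two upper atoms.

In its second case, we have atoms $x\lhd u$ and $y\rhd l$, reals $a\le u$ and $b\le l$, and an entry $Z_{xy}=(\lhd',e)$, such that
$$v(x)\lhd a,\qquad v(y)\rhd b,\qquad a+e\le b.$$
If none of $\lhd,\rhd,\lhd'$ is strict, then $a+e<b$. In what follows, a lower bound with a negative constant is always true and is omitted from $h$.

*Suppose one of the three comparisons is strict.* Put $c=\lceil a\rceil$ and
$$h=\{x\lhd c,\ y\rhd c+e\}.$$
Since $0\le c\le u$ and $c+e=\lceil a+e\rceil\le l$, this guard is dominated as required. The valuation $v+(c-a)$ satisfies it. Together with $Z_{xy}$ it forms a cycle of weight $(<,0)$, so $Z\cap h=\emptyset$.

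*Suppose none is strict and $a<u$.* Increase $a$ slightly, keeping $a\le u$ and $a+e\le b$. Now $v(x)<a$, and the previous construction applies with $<$ in place of $\lhd$.

*Suppose none is strict and $a=u$.* Take $h=\{x\le u,\ y>u+e\}$. It is satisfied by $v$ and by no element of $Z$. It is dominated as required because $u+e<l$. ∎

**Lemma 3.** If $\sigma$ is feasible from $v$, there are finitely many pairs $(\varphi_i,\tau_i)$, with $\varphi_i\in\mathrm{fp}(\sigma)$, $\tau_i\ge0$ and $v+\tau_i\models\varphi_i$, such that $\sigma$ is feasible from every $v'$ satisfying $v'+\tau_i\models\varphi_i$ for all $i$.

*Proof.* Fix an execution from $v$, with steps at times $\theta_1\le\dots\le\theta_\ell$. Use the same times from $v'$. Consider $\varphi\in g_j$ and put $R=R_1\cup\dots\cup R_{j-1}$.

- If no clock of $\varphi$ lies in $R$, then $\varphi$ holds at step $j$ exactly when $v'+\theta_j\models\varphi$.
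- If all its clocks lie in $R$, its truth at step $j$ does not depend on $v'$.
- Otherwise $\varphi$ is diagonal and exactly one of its clocks lies in $R$. Let $i<j$ be the step of that clock's last reset. The clock difference has not changed since then, so $\varphi$ holds at step $j$ exactly when $v'+\theta_i$ satisfies the substituted constraint. This constraint is either in $\mathrm{fp}(\sigma)$ or independent of $v'$.

The conditions independent of $v'$ hold because they hold for $v$. The others give the required pairs. ∎

**Proof of Theorem 1.**

**(a)** For $1\Rightarrow2$, use the one-letter words $(h,\emptyset)$ with $h\in T$. The implication $2\Rightarrow3$ is immediate.

For $3\Rightarrow1$, suppose that $\mathrm{fp}(\sigma)\in T$ and that $\sigma$ is feasible from $v$ but not from $Z$. Take the pairs from Lemma 3, and let $D$ be the set of their diagonal atoms. Diagonal atoms are invariant under delay, so $v\models D$.

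If $Z\cap D=\emptyset$, put $h=D$. Otherwise $Z\cap D$ is a zone. Apply Lemma 2 to this zone and the non-diagonal pairs, obtaining $h_0$, and put $h=D\cup h_0$. In both cases $h\in T$, the valuation $v$ enables $h$, and $Z\cap h=\emptyset$.

Choose a simple negative cycle in the graph of $Z$ and $h$, and retain only the atoms of $h$ on that cycle. At most $k$ clocks meet all its diagonal atoms, and each clock is incident with at most two edges of the cycle. The remaining test is therefore small. It is enabled by $v$ and not by $Z$, contradicting 3.

**(b)** Let $t=(q,g,R,q')$, and let $\mathrm{Post}_tW$ enable $h\in T_{q'}$. Choose a path $\pi$ from $q'$ whose footprint dominates $h$. The word $(g,R)(h,\emptyset)$ is feasible from $W$. Its footprint $g\cup h|R$ is dominated by $\mathrm{fp}(t\pi)$, so it belongs to $T_q$. By (a), the word is feasible from $Z$. Since $Z$ is closed under delay, $\mathrm{Post}_tZ$ enables $h$. This proves (1).

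The search terminates because each $T_q$ is finite, and it stores only reachable nodes. By (1) and induction on paths, every reachable node $(q,Z)$ satisfies $T_q(Z)\subseteq T_q(Z')$ for some node $(q,Z')$ stored at the end. Hence every reachable state is found.

**(c)** Give $\hat q$ one transition for each $h\in T_q$, with guard $h$, leading to its own terminal state. Make only one terminal state accepting: that of a test enabled by $v$ but not by $Z$. If $Z$ is reached by a path of $A$, prefixing a copy of that path makes $Z$ exactly the set of valuations reachable at $\hat q$.

**(d)** The set $\mathcal G(q)$ of atomic constraints in [6] is the union of the footprints of all paths from $q$. By [7, Sections 2–3], $v'$ simulates $v$ exactly when, for every $\varphi\in\mathcal G(q)$:

- if $\varphi$ is upper on $x$, then $v\not\models\varphi$ or $v'(x)\le v(x)$;
- if $\varphi$ is lower on $x$, then $v'\models\varphi$ or $v'(x)\ge v(x)$;
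- if $\varphi$ is diagonal, then $v\not\models\varphi$ or $v'\models\varphi$.

These conditions pass to dominated atoms, and they imply $v+\delta\models\varphi\Rightarrow v'+\delta\models\varphi$. So $v'$ enables every test of $T_q$ that $v$ enables.

Recall that $v\in\mathfrak a_{LU}(Z)$ means that some $v'\in Z$ satisfies, for all $x$,
$$v'(x)<v(x)\Rightarrow v'(x)>L_x,\qquad v'(x)>v(x)\Rightarrow v(x)>U_x.\tag{2}$$
This gives the conditions above for all LU atoms, so $\mathfrak a_{LU}(Z)\subseteq\mathfrak a_{T_{LU}}(Z)$.

Conversely, (2) is the system $v'+\tau\models\varphi$ for the following pairs $(\varphi,\tau)$:

- $(x\le U_x,\ U_x-v(x))$ when $v(x)\le U_x$;
- $(x\ge L_x,\ L_x-v(x))$ when $v(x)\le L_x$;
- $(x>L_x,\ 0)$ when $v(x)>L_x\ne-\infty$.

If $v\notin\mathfrak a_{LU}(Z)$, Lemma 2 thus gives a test of $T_{LU}$ enabled by $v$ but not by $Z$. This proves equality. Finally, $T_q\subseteq T_{LU}$ for the static bounds of a diagonal-free automaton. ∎

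**Replacing zones.** The search remains correct if each new zone at $q$ is replaced by any zone enabling the same tests of $T_q$. Indeed, apply (1) in both directions. Along every path, the replaced and exact computations enable the same tests, and the empty test detects nonemptiness.

## 4. The inclusion test

A state can have exponentially many incomparable footprints. We never enumerate them.

**Theorem 2.** Suppose $A$ and an upper bound $k$ on its width are given. After preprocessing in time $|A|^{O(k+1)}$, the inclusion $Z\subseteq\mathfrak a_q(Z')$ can be decided in time
$$O\big(\min\{2^d,(d+1)^{2k}\}\,(n^2+n\log m)\big).$$
For diagonal-free automata, time $O(n^2+n\log m)$ is spent once on $Z$. Each comparison with a zone $Z'$ then takes time $O(n^2)$.

*Proof.* **Preprocessing.** Let $\Gamma$ consist of the atoms of $A$ and those obtained from them by resets. Then $|\Gamma|\le3m$. Say that $S\subseteq\Gamma$ *occurs at $q$* if it is contained in the footprint of some path from $q$. Occurrence is the least relation satisfying two rules:

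- The empty set occurs at every state.
- If $(q,g,R,q')$ is a transition, $S'$ occurs at $q'$, and $S\subseteq g\cup S'|R$, then $S$ occurs at $q$.

In the second rule we may require $|S'|\le|S|$, by keeping one preimage of each needed atom. Thus all occurring sets of size at most $2k+2$ can be computed in time $|A|^{O(k+1)}$. A small guard lies in $T_q$ exactly when one of these sets dominates it.

For each state $q$, set $D$ of at most $2k$ diagonal atoms, upper atom $\varphi\in\Gamma$ and clock $y$, tabulate:

- whether $D$ and $D\cup\{\varphi\}$ belong to $T_q$;
- the strongest lower atom $\psi$ on $y$ with $D\cup\{\varphi,\psi\}\in T_q$, if there is one.

For an upper atom outside $\Gamma$, the answers are those of the strongest atom of $\Gamma$ dominating it. If there is none, the atom is in no test. One binary search finds the appropriate row.

**Diagonal-free families.** Let $T$ have no diagonal atoms. For each clock $x$ and each $\lhd\in\{<,\le\}$, call $x\lhd c$ *tight* if $c$ is the least constant for which this atom is satisfiable in $Z$. There are $2n$ tight atoms.

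For each tight $\varphi$ with $\{\varphi\}\in T$, call the following tests *critical*:

- $\{\varphi\}$;
- for each clock $y$, the test $\{\varphi,\psi\}\in T(Z)$ with the strongest possible lower atom $\psi$ on $y$, if such a test exists.

Lemma 1 determines $\psi$ in constant time from the table and one entry of $Z$. So the at most $2n(n+1)$ critical tests are found in time $O(n^2+n\log m)$.

We claim that $Z\subseteq\mathfrak a_T(Z')$ if and only if $Z'$ enables all critical tests. By Lemma 1, each can be checked in constant time. Necessity is clear. For sufficiency we use the following observation.

> **Shifting.** Let $\varphi=(x\lhd c)$ be satisfiable in $Z$, and let $\psi=(y\rhd l)$. Choose $j\in\mathbb N$ so that $\varphi_0=(x\lhd c-j)$ is tight, and put $\psi_0=(y\rhd l-j)$. Then $w(\varphi_0)+w(\psi_0)=w(\varphi)+w(\psi)$. By Lemma 1, $Z$ meets $\{\varphi,\psi\}$ exactly when it meets $\{\varphi_0,\psi_0\}$. If $l<j$, then $\psi_0$ is always true. Otherwise $\{\varphi,\psi\}$ dominates $\{\varphi_0,\psi_0\}$.

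Suppose $Z'$ enables all critical tests. By Theorem 1(a), it suffices to show that $Z'$ enables every small $h\in T(Z)$.

If $h$ has no upper atom, every zone enables it. If $h=\{\varphi\}$, it is implied by the critical test $\{\varphi_0\}$. If $h=\{\varphi,\psi\}$, shifting shows that some critical test implies $\varphi_0\wedge\psi_0$. Take $v'\in Z'$ satisfying that critical test. Then $v'+j\models h$. This proves the claim.

**General families.** For a set $D\in T_q$ of diagonal atoms, let $T^D$ be the family of diagonal-free guards $h$ with $D\cup h\in T_q$. By Theorem 1(a), $Z\subseteq\mathfrak a_q(Z')$ holds exactly when every such $D$ with $|D|\le2k$ and $Z\cap D\ne\emptyset$ satisfies
$$Z'\cap D\ne\emptyset\quad\text{and}\quad Z\cap D\subseteq\mathfrak a_{T^D}(Z'\cap D).$$
There are at most $\min\{2^d,(d+1)^{2k}\}$ sets $D$. Enumerate them depth-first. Adding one atom to a canonical matrix takes time $O(n^2)$ [8], after which the diagonal-free test applies. ∎

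For $T_{LU}$ no table is needed, and we recover the $O(n^2)$ bound of [1].

## 5. A factorial gain over every simulation

As in [1], a time-abstract simulation must match a delay followed by a transition with some delay followed by the same transition.

**Theorem 3.** For each $r\ge1$ there is a diagonal-free automaton with four states, $r+1$ clocks, $O(r^2)$ transitions and constants at most $2r+1$, on which the search with $\mathfrak a_q$ stores exactly three nodes in any search order.

The automaton has a state $p$ with the following property. Let $Z_1,\dots,Z_N$ be reachable zones at $p$, and let $W_1,\dots,W_N$ cover all valuations reachable at $p$. Then $N\ge r!$ in each of these cases:

- **(a)** Each $W_j$ is the downward closure of $Z_j$ under a time-abstract simulation.
- **(b)** Each $W_j$ is $\mathfrak a_{LU}(Z_j)$ for bounds $L,U$ that may depend on $j$, and no accepting state is reachable from $\{p\}\times W_j$.

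Case (a) includes [1, 6, 7] and the largest simulation of the automaton. Case (b) includes the lazy method [4].

*Proof.* The clocks are $z,x_1,\dots,x_r$. The states are $q_0,p,s,f$, with $q_0$ initial and $f$ accepting. The transitions are:

- $q_0\to p$, with guard $z\le r$, resetting all the $x_i$;
- for each $i$, a loop on $p$ with guard $z\le r$, resetting $x_i$;
- for each $i$ and each integer $-1\le c\le r+1$, a transition $t_{i,c}$ from $p$ with guard $x_i=r\wedge z=r+c$ and no reset. It leads to $s$ if $0\le c\le r$, and to $f$ otherwise.

Every reachable zone at $p$ satisfies $0\le z-x_i\le r$, so $f$ is unreachable. Every such zone also contains the valuations $u_{a,b}$ given by
$$x_1=\dots=x_r=b,\qquad z=a+b\qquad(0\le a\le r,\ b\ge0).$$
To see this, take all transitions of the path at time $a$ and then wait $b$.

Hence all reachable zones at $p$ have the same projection on each pair $(z,x_i)$. A footprint from $p$ mentions only $z$ and at most one $x_i$, so these zones all enable the same tests of $T_p$. Also $T_s=\{\emptyset\}$. The search therefore stores one node at each of $q_0$, $p$ and $s$.

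For a permutation $\rho$ of $\{1,\dots,r\}$, define $v_\rho(z)=r$ and $v_\rho(x_i)=r-\rho(i)$. This valuation is reachable at $p$, by resetting $x_i$ at time $\rho(i)$.

The order of last resets along a path gives a chain $x_{i_1}\ge\dots\ge x_{i_r}$ valid throughout its zone. So a reachable zone realizes at most one strict ordering of the $x_i$. It suffices to show that $v_\rho\in W_j$ forces $Z_j$ to realize the ordering of $v_\rho$.

**(a)** The valuation $v_\rho$ enables each $t_{i,\rho(i)}$. A valuation $v'\in Z_j$ simulating it must do so too. Hence $v'(z)-v'(x_i)=\rho(i)$ for all $i$.

**(b)** Suppose $U_{x_i}<r$. Changing $x_i$ to $r$ in $u_{r,r+1}$ gives an element of $W_j$, by (2). It enables $t_{i,r+1}$, which is forbidden. Similarly, if $L_{x_i}<r-1$, changing $x_i$ to $r$ in $u_{0,r-1}$ gives an element of $W_j$ enabling $t_{i,-1}$.

Thus both bounds of $x_i$ are at least $r-1\ge v_\rho(x_i)$. By (2), any $v'\in Z_j$ witnessing $v_\rho\in W_j$ has $v'(x_i)=v_\rho(x_i)$ for all $i$. ∎

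## 6. The coarsest zone-valued abstraction

**Theorem 4.** Let $T$ be a diagonal-free test family and $Z$ a zone. Among the zones $Y$ with $Z\subseteq Y\subseteq\mathfrak a_T(Z)$ there is a greatest one, $E_T(Z)$. It satisfies
$$E_T(Z)=E_T(Z')\iff\mathfrak a_T(Z)=\mathfrak a_T(Z').$$
A matrix defining it, not necessarily canonical, is computable in time $O(n^2)$ for $T_{LU}$. For $T_q$ the time is $O(n^2+n\log m)$ after preprocessing. Moreover $E_{T_{LU}}(Z)\supseteq\mathrm{Extra}^+_{LU}(Z)$, and the inclusion can be strict for a reachable zone.

*Proof.* For $\varphi=(x\lhd c)$ and $\psi=(y\rhd l)$, let $\varphi+\psi$ be the upper bound on $x-y$ of weight $w(\varphi)+w(\psi)$. It is implied by $\varphi\wedge\psi$. Define $E_T(Z)$ by two kinds of constraints:

1. $\neg\varphi$, for every upper atom with $\{\varphi\}\in T\setminus T(Z)$;
2. $\neg(\varphi+\psi)$, for every upper $\varphi$ and lower $\psi$ with $\{\varphi\}\in T(Z)$ and $\{\varphi,\psi\}\in T\setminus T(Z)$.

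The zone $Z$ satisfies the first kind by definition. For the second kind, Lemma 1 gives $w(\varphi)+Z_{xy}+w(\psi)<0$, so no element of $Z$ satisfies $\varphi+\psi$. All the constraints are preserved by delay. Hence $E_T(Z)$ is a zone containing $Z$.

Every small test not enabled by $Z$ contains an upper atom, and is excluded by one of these constraints. Theorem 1(a) gives $E_T(Z)\subseteq\mathfrak a_T(Z)$.

The definition depends only on $T(Z)$. If $Z\subseteq Y\subseteq\mathfrak a_T(Z)$, then $T(Y)=T(Z)$, and so
$$Y\subseteq E_T(Y)=E_T(Z).$$
Also $T(E_T(Z))=T(Z)$. Thus both sides of the stated equivalence say that $T(Z)=T(Z')$.

To compute $E_T(Z)$, keep for each clock the strongest constraint of the first kind. It is determined by $Z_{x0}$ and the weakest upper atom on $x$ in $T$, which can be tabulated.

For the second kind, shifting lets us assume that $\varphi$ is tight. The shifted lower bound cannot be trivially true, since the shifted pair is unsatisfiable in $Z$. For a tight $\varphi$ on $x$ and a clock $y$ with $Z_{xy}$ finite, take the weakest lower atom $\psi$ on $y$ with $w(\varphi)+Z_{xy}+w(\psi)<0$. If $\{\varphi,\psi\}\in T$, its constraint implies those of all stronger lower atoms on $y$. Otherwise none of these pairs lies in $T$. This takes $O(n^2)$ operations and, for $T_q$, $2n$ binary searches.

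Finally, $\mathrm{Extra}^+_{LU}(Z)$ is a zone between $Z$ and $\mathfrak a_{LU}(Z)$ [2], so it is contained in $E_{T_{LU}}(Z)$. To see strictness, consider a zone with non-strict bounds, and let $\mu_x$ be the minimum of $x$ on it. Both operators keep $x\ge\mu_x$ when $\mu_x\le U_x$, and otherwise replace it by $x>U_x$. They differ on a canonical constraint $y-x\le e$:

| Operator | Keeps $y-x\le e$ exactly when |
|---|---|
| $\mathrm{Extra}^+_{LU}$ | $\mu_x\le U_x$, $\ e\le L_y$ and $\mu_y\le L_y$ |
| $E_{T_{LU}}$ | $\mu_x\le U_x$ and $\mu_x+e\le L_y$ |

Take all bounds equal to $3$ and $Z=\{x\ge2,\ 0\le y-x\le2\}$. This zone is reached by resetting $x$ under the guard $y\le2$ and then checking $x\ge2$. Here $\mathrm{Extra}^+_{LU}(Z)=Z$, whereas $E_{T_{LU}}(Z)=\{2\le x\le y\}$. ∎

By the remark on replacing zones, $E_{T_q}$ is a correct finite extrapolation. By Theorem 1(c), no sound zone-valued extrapolation determined by $T_q$ is coarser. The same holds for $T_{LU}$.

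## 7. Unbounded width

### The exponent must grow linearly

**Theorem 5.** Consider any subsumption relation $Z\unlhd_q Z'$, defined for all automata, such that:

- it holds whenever every valuation of $Z$ is $\mathcal G$-simulated at $q$ by one of $Z'$;
- it implies that every path from $q$ feasible from $Z$ is feasible from $Z'$.

Deciding $\unlhd_q$ is coNP-hard, and co-W[1]-hard with a bound $k$ on the width as parameter. Under ETH it cannot be decided in time $f(k)N^{o(k)}$ for any computable $f$, where $N$ is the input size. This holds even when both zones are reachable.

By Theorem 1, this applies to $Z\subseteq\mathfrak a_q(Z')$.

*Proof.* Multicoloured Clique asks whether a graph with vertex classes $V_1,\dots,V_k$, $k\ge2$, has a clique with one vertex in each class. It is NP-hard and W[1]-hard, and has no $f(k)N^{o(k)}$ algorithm under ETH [12, Chapters 13–14].

Use clocks $p_1,\dots,p_k$, with $p_{k+1}=p_1$, and clocks $a_u,b_u$ for each vertex $u$. For $u\in V_i$ define
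$$\alpha_u:\ a_u-p_i\le0,\qquad \beta_u:\ p_{i+1}-b_u\le-1.$$
Take states $q=s_0,s_1,\dots,s_k$. For each $u\in V_i$, add a transition $s_{i-1}\to s_i$ with guard $\{\alpha_u,\beta_u\}$ and no reset. The $k$ clocks $p_i$ meet all these atoms.

Both zones require $|x-y|\le k$ for all clocks $x,y$. In addition:

- $Z$ requires $p_1=\dots=p_k$, and $b_{u'}\le a_u$ for all distinct non-adjacent $u,u'$;
- $Z'$ requires $b_u\le a_u$ for all $u$.

Let $D$ be any set of the atoms $\alpha_u,\beta_u$.

*Claim 1. $Z\cap D=\emptyset$ exactly when $\alpha_u,\beta_{u'}\in D$ for some distinct non-adjacent $u,u'$.*

Such a pair gives the contradiction $p_1+1\le b_{u'}\le a_u\le p_1$. If there is no such pair, set all $p_i=0$. Set $a_u=0$ if $\alpha_u\in D$ and $a_u=1$ otherwise. Set $b_u=1$ if $\beta_u\in D$ and $b_u=0$ otherwise. This valuation lies in $Z\cap D$.

*Claim 2. $Z'\cap D=\emptyset$ exactly when every class contains a vertex $u$ with $\alpha_u,\beta_u\in D$.*

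Such vertices give $p_{i+1}\le p_i-1$ around the whole cycle, which is impossible. Otherwise, by cyclic symmetry, assume that $V_k$ has no such vertex. Set $p_i=k-i$ for $1\le i\le k$. For $u\in V_i$ with $i<k$, set $a_u=b_u=p_i$. For $u\in V_k$, set $a_u=b_u=0$ if $\alpha_u\in D$, and $a_u=b_u=k$ otherwise. This valuation lies in $Z'\cap D$.

If a multicoloured clique exists, its path is feasible from $Z$ but not from $Z'$. So $Z\unlhd_qZ'$ fails.

If none exists, take $v\in Z$ and let $D$ be the set of atoms $\alpha_u,\beta_u$ that it satisfies. By Claim 1, the vertices with both atoms in $D$ are pairwise adjacent, so they miss a class. Claim 2 gives $v'\in Z'\cap D$. Since $\mathcal G(q)$ contains only these diagonal atoms, $v'$ simulates $v$. Hence $Z\unlhd_qZ'$.

It remains to make both zones reachable. Number the clocks $y_1,\dots,y_n$. In all guards and all difference constraints defining the zones, substitute $y_j-(n-j)k$ for $y_j$. Both claims remain true, because adding a common constant to a solution restores non-negativity. Both zones now imply $y_1\ge\dots\ge y_n$.

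Each zone is then reached exactly by a chain of $n$ transitions. The $j$th resets $y_j$ and checks the zone's constraints between $y_j$ and each $y_i$ with $i<j$, with $0$ substituted for $y_j$. Add the two chains from a new initial state to $q$. Their guards are diagonal-free, so the width remains at most $k$. ∎

### A polynomial normalization for all timed automata

Bouyer's impossibility theorem [9] concerns operators whose output contains the input zone. By Section 3, it is enough to preserve the enabled tests, and containment is unnecessary.

**Theorem 6.** Given a zone $Z$ and an integer $M\ge2$, one can compute in polynomial time a zone $\mathrm{Norm}(Z)$ such that:

- its constants have bit length bounded by a polynomial in $n$ and $\log M$, independently of $Z$;
- among guards with constants in $[-M,M]$, it enables exactly those that $Z$ enables.

Consequently, for every timed automaton with constants in $[-M,M]$, forward search with $\mathrm{Norm}\circ\mathrm{Post}$ and ordinary zone inclusion terminates and decides reachability.

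We use the following theorem.

> **Frank–Tardos [11].** Given $u\in\mathbb Q^r$ and a positive integer $N$, one can compute in polynomial time a vector $\bar u\in\mathbb Z^r$ with $\|\bar u\|_\infty\le2^{4r^3}N^{r(r+2)}$, such that $\operatorname{sign}(b\cdot\bar u)=\operatorname{sign}(b\cdot u)$ for all $b\in\mathbb Z^r$ with $\|b\|_1\le N-1$.

Applied directly, this would rescale the time unit. The next lemma avoids that.

**Lemma 4.** Given $z\in\mathbb Z^r$ and an integer $K\ge2$, one can compute in polynomial time $z^*\in\mathbb Z^r$, of bit length polynomial in $r$ and $\log K$, such that
$$\operatorname{sign}(b\cdot z^*+c)=\operatorname{sign}(b\cdot z+c)$$
for all $b\in\{0,1\}^r$ and all integers $c$ with $|c|\le K$.

*Proof.* Put $H=2^{4r^3}(r+1)^{r(r+2)}$ and $K'=K+r^2H$. Apply Frank–Tardos to $(z,1)$ with $N=r+K'+1$. The result is $(\bar z,s)$ with $s\ge1$. Let $y=\bar z/s$. For $b\in\{0,1\}^r$:

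- If $|b\cdot z|\le K'$, then $b\cdot y=b\cdot z$. Use the vector $(b,-b\cdot z)$.
- Otherwise $|b\cdot y|>K'$, and $b\cdot y$ has the sign of $b\cdot z$. Use the vectors $(b,\pm K')$.

Set $u_0=z-y$. While $u_i\ne0$, apply Frank–Tardos to $u_i$ with $N=r+1$, obtaining $e_i$. This vector has the same support as $u_i$, and $\|e_i\|_\infty\le H$. Choose $\lambda_i$ to cancel one nonzero coordinate in $u_{i+1}=u_i-\lambda_ie_i$.

After at most $r$ steps, $z-y=\sum_i\lambda_ie_i$. Each step multiplies the common denominator by at most $H$ and the norm by at most $1+H$, so the computation is polynomial. By induction, for $b\in\{0,1\}^r$, the equality $b\cdot u_0=0$ implies $b\cdot e_i=0$ for all $i$. Define
$$z^*=z-\sum_i\lfloor\lambda_i\rfloor e_i=y+\sum_i(\lambda_i-\lfloor\lambda_i\rfloor)e_i.$$
This is an integer vector with $\|z^*-y\|_\infty\le rH$, which gives the size bound.

If $|b\cdot z|\le K'$, then $b\cdot u_0=0$, so $b\cdot z^*=b\cdot z$. Otherwise $|b\cdot z^*-b\cdot y|\le r^2H$ shows that $b\cdot z^*$ and $b\cdot z$ have the same sign and both exceed $K$ in absolute value. ∎

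*Proof of Theorem 6.* Let $z$ list the finite off-diagonal constants in the matrix of $Z$. Apply Lemma 4 with $K=(n+1)M$. Define $\mathrm{Norm}(Z)$ by replacing $z$ with $z^*$, keeping the strictness of every entry and keeping all infinite entries.

Every constant keeps its sign, so the new constraints still imply that clocks are non-negative. There are still no upper bounds on single clocks, so the set is closed under delay.

Let $g$ have constants in $[-M,M]$. A simple cycle in the graph of $Z$ and $g$ has at most $n+1$ edges. Its constant is therefore $b\cdot z+c$, with $b\in\{0,1\}^r$ and $|c|\le K$. The replacement preserves the sign of this constant and the strictness of the cycle. Hence $Z\cap g$ is empty exactly when $\mathrm{Norm}(Z)\cap g$ is. Taking the empty guard shows that $\mathrm{Norm}(Z)$ is nonempty, so it is a zone.

It follows that $T_q(\mathrm{Norm}(Z))=T_q(Z)$ for every state $q$. Ordinary inclusion implies inclusion of enabled tests, so the search is correct by (1) and the remark on replacing zones. It terminates because $\mathrm{Norm}$ has finite range. ∎

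## 8. Scope

As in [1], optimality is relative to the information supplied, here the family $T_q$. Lazy bounds [4] and reduced $\mathcal G$-maps [7] use other information, and can do better than $\mathfrak a_q$ on other automata. Theorem 3 makes no claim about backward analysis or about refinement with arbitrary predicates. Theorem 6 is a complexity result, and its polynomial bounds are large. We report no experiments.
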